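\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short construction of multi-speeds solitary waves]{A Short Construction of Multi-Speeds Solitary Waves for Nonlinear Schr\"odinger Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ianni and Le Coz on the existence of multi-speeds solitary waves for two coupled cubic Schr\"odinger equations. Each component is measured in the $H^2$ norm of the frame in which its own solitary wave is at rest. The Lipschitz constant of the nonlinearity is then independent of the velocities, and the theorem follows from the algebra property of $H^2$ and a single contraction.
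\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the coupled cubic Schr\"odinger equations
\begin{equation}\label{eq:nls}
\left\{
\begin{aligned}
i\partial_t u_1+\Delta u_1+\mu_1|u_1|^2u_1+\beta|u_2|^2u_1&=0,\\
i\partial_t u_2+\Delta u_2+\mu_2|u_2|^2u_2+\beta|u_1|^2u_2&=0.
\end{aligned}
\right.
\end{equation}
The unknowns are complex-valued functions of $(t,x)\in\R\times\R^d$, the dimension is $d\in\{1,2,3\}$, and the coefficients are $\mu_1,\mu_2>0$ and $\beta\in\R\setminus\{0\}$. Such systems describe polarized light in optical fibers and mixtures of Bose--Einstein condensates. The case $d=\mu_1=\mu_2=\beta=1$ is the integrable model of Manakov \cite{Ma74}.

Without the coupling, each line of \eqref{eq:nls} is a focusing scalar equation and has solitary waves of any velocity. Ianni and Le Coz \cite{IaLe14} showed that any two such waves, one on each component, describe the large time behavior of a solution of the coupled system, as long as they separate fast enough. They named these solutions \emph{multi-speeds solitary waves}. Our purpose is to give an elementary proof of their result, which we state with the additional regularity that the proof provides.

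\begin{thm}\label{thm}
For $j=1,2$, take $\omega_j>0$, $\gamma_j\in\R$, $x_j,v_j\in\R^d$, and any solution $\Phi_j$ of
\begin{equation}\label{eq:snls}
-\Delta\Phi+\Phi-|\Phi|^2\Phi=0,\qquad\Phi\in H^1(\R^d).
\end{equation}
Set
\begin{gather}
R_j(t,x):=e^{i(\omega_jt-\frac{|v_j|^2t}{4}+\frac12v_j\cdot x+\gamma_j)}\sqrt{\frac{\omega_j}{\mu_j}}\,\Phi_j\big(\sqrt{\omega_j}(x-v_jt-x_j)\big),\label{eq:soliton}\\
v_\star:=|v_1-v_2|,\qquad\omega_\star:=\frac14\min\{\omega_1,\omega_2\}.\notag
\end{gather}
There is a threshold $v_\sharp>0$, independent of $v_j$, $x_j$ and $\gamma_j$, with the following property. Whenever $v_\star>v_\sharp$, one can find $T_0\in\R$ and a solution $(u_1,u_2)^\intercal$ of \eqref{eq:nls} on $[T_0,+\infty)$ such that
\begin{equation}\label{eq:thm}
\norm*{\begin{pmatrix}u_1(t)\\u_2(t)\end{pmatrix}-\begin{pmatrix}R_1(t)\\R_2(t)\end{pmatrix}}_{H^1\times H^1}\leq e^{-\sqrt{\omega_\star}v_\star t}\qquad\text{for all }t\geq T_0.
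\end{equation}
Moreover $u_j\in\mathcal C([T_0,+\infty),H^2)\cap\mathcal C^1([T_0,+\infty),L^2)$, and \eqref{eq:thm} also holds in the norm of $H^2\times H^2$.
\end{thm}

The profiles may be ground states or excited states, real or complex. An explicit value of $v_\sharp$ is given in \eqref{eq:threshold}.

The proof in \cite{IaLe14} follows the energy method of \cite{CoLe11,MaMe06,Me90}. It combines a sequence of backward solutions, coercivity of the linearized actions, almost conservation laws, a compactness argument and the Cauchy theory below $H^1$. Delebecque, Le Coz and Weish\"aupl \cite{DeLeWe16} added modulation to this scheme and treated all $v_\star>0$ when $d=1$, with a smaller rate of convergence.

For fast solitary waves of scalar equations, a more direct route is known: one solves the Duhamel equation from $t=+\infty$ by a contraction with an exponential weight in time. We take this scheme from Le Coz, Li and Tsai \cite{LeLiTs15}, who carry it out with dispersive and Strichartz estimates. Closest to our argument is the construction by Landoulsi \cite{La21} of one fast solitary wave outside an obstacle, where the contraction is performed in $H^2$. The difficulty with $H^2$ is that a wave of large velocity $v$ has norm of order $|v|^2$, while integration in time gains only a factor $|v|^{-1}$. In \cite{La21} this is handled with the two-level norm $|v|^{-3}\norm{\cdot}_{H^2}+\norm{\cdot}_{L^2}$, at the cost of following the powers of $|v|$ through the estimates.

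Our observation is that for \eqref{eq:nls} this difficulty can be removed altogether. No Galilean frame puts both waves at rest, but each equation sees only the modulus of the other unknown, so \emph{each component can be measured in its own frame}. We therefore use the norm $\norm{e^{-\frac i2v_j\cdot x}u_j}_{H^2}$ for $u_j$. The free flow preserves this norm, the size of $R_j$ does not depend on $v_j$, and the algebra property of $H^2$ becomes a trilinear inequality whose constant does not depend on the velocities. This one inequality bounds both the nonlinearity and the interaction of the waves. No dispersive or Strichartz estimate is needed, and there is no separate estimate for derivatives. Spectral theory, conservation laws, compactness and the Cauchy theory play no role either. On the other hand, the argument uses the particular form of \eqref{eq:nls}, and it does not cover the rough nonlinearities allowed in \cite{LeLiTs15}.

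Section \ref{sec:scalar} contains the only property of the profiles that we use, their exponential decay. In Section \ref{sec:construction} we deduce Theorem \ref{thm} from two estimates, which are proved in Section \ref{sec:uniform}.

\subsection*{Notations}
All function spaces consist of complex-valued functions on $\R^d$. We write $\hat f$ for the unitary Fourier transform and $\norm{f}_{H^s}:=\norm{(1+|\xi|^2)^{s/2}\hat f}_{L^2}$, so that $\norm{f}_{H^1}\leq\norm{f}_{H^2}=\norm{(1-\Delta)f}_{L^2}$. The norm of a column vector $(f_1,f_2)^\intercal$ in $H^s\times H^s$ is $(\norm{f_1}_{H^s}^2+\norm{f_2}_{H^s}^2)^{1/2}$. The free group $e^{it\Delta}$ is the Fourier multiplier with symbol $e^{-it|\xi|^2}$, and it acts on vectors componentwise.

We use three standard facts valid for $d\leq3$ (see \cite[Chapter 4]{AdFo03}). First, $H^1\subset L^6$. Second, functions in $H^2$ are bounded and tend to $0$ at infinity. Third, $H^2$ is a Banach algebra, so there is $K=K(d)>0$ such that
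\begin{equation}\label{eq:algebra}
\norm{f\bar gh}_{H^2}\leq K\norm{f}_{H^2}\norm{g}_{H^2}\norm{h}_{H^2}\qquad\text{for all }f,g,h\in H^2.
\end{equation}

\section{Scalar solitary waves}\label{sec:scalar}

The decay of solutions of \eqref{eq:snls} is classical. For completeness we prove the form we need, by Agmon's weighted estimate \cite{Ag82}.

\begin{lem}[Exponential Decay]\label{lem:decay}
Every solution $\Phi$ of \eqref{eq:snls} satisfies
\[
\sup_{a\in\R^d,\ |a|\leq3/4}\norm{e^{a\cdot x}\Phi}_{H^2}<+\infty.
\]
\end{lem}

\begin{proof}
Since $\Phi\in L^6$, we have $(1-\Delta)\Phi=|\Phi|^2\Phi\in L^2$, that is $\Phi\in H^2$. Thus $\Phi$ is bounded, and $|\Phi|^2\leq\frac18$ outside some ball $\{|x|\leq r\}$. The weight $\rho_n:=e^{\frac34\min\{|x|,n\}}$ is bounded and Lipschitz, with $|\nabla\rho_n|\leq\frac34\rho_n$. Testing \eqref{eq:snls} against $\rho_n^2\bar\Phi\in H^1$ gives
\begin{align*}
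I_n:=\int_{\R^d}\rho_n^2\big(|\nabla\Phi|^2+|\Phi|^2\big)dx
&\leq\frac32\int_{\R^d}\rho_n^2|\Phi||\nabla\Phi|\,dx+\int_{\R^d}\rho_n^2|\Phi|^4dx\\
&\leq\frac34I_n+\frac18I_n+e^{\frac32r}\norm{\Phi}_{L^4}^4.
\end{align*}
So $(I_n)$ is bounded, and $e^{\frac34|x|}(|\Phi|+|\nabla\Phi|)\in L^2$ by monotone convergence. The lemma now follows from the identity
\[
(1-\Delta)(e^{a\cdot x}\Phi)=e^{a\cdot x}\big(|\Phi|^2\Phi-2a\cdot\nabla\Phi-|a|^2\Phi\big).\qedhere
\]
\end{proof}

With the parameters of Theorem \ref{thm}, we set
\[
\phi_j(x):=\sqrt{\frac{\omega_j}{\mu_j}}\,\Phi_j(\sqrt{\omega_j}x),\qquad y_j(t):=x_j+v_jt,\qquad\sigma:=\frac32\sqrt{\omega_\star}.
\]
As $\sigma\leq\frac34\sqrt{\omega_j}$, Lemma \ref{lem:decay} and scaling show that the numbers
\begin{equation}\label{eq:MN}
M:=\max_{j=1,2}\norm{\phi_j}_{H^2},\qquad N:=\max_{j=1,2}\,\sup_{|a|\leq\sigma}\norm{e^{a\cdot x}\phi_j}_{H^2}
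\end{equation}
are finite. In particular $R_j\in\mathcal C(\R,H^2)\cap\mathcal C^1(\R,L^2)$. Differentiating \eqref{eq:soliton} and using $\Delta\phi_j-\omega_j\phi_j+\mu_j|\phi_j|^2\phi_j=0$, we obtain the scalar equation
\begin{equation}\label{eq:scalar}
i\partial_tR_j+\Delta R_j+\mu_j|R_j|^2R_j=0.
\end{equation}

\section{Construction of the solution}\label{sec:construction}

For $j=1,2$ and $f\in H^2$, define
\begin{equation}\label{eq:norm}
\norm{f}_{X_j}:=\norm[\big]{e^{-\frac i2v_j\cdot x}f}_{H^2}=\norm[\Big]{\Big(1+\big|\xi-\tfrac{v_j}{2}\big|^2\Big)\hat f}_{L^2}.
\end{equation}
Let $X$ be the space $H^2\times H^2$ with the norm $\norm{u}_X:=\max_j\norm{u_j}_{X_j}$. The second expression in \eqref{eq:norm} shows that \emph{$e^{it\Delta}$ is a strongly continuous group of isometries of $X$}. It also shows that $\norm{\cdot}_X$ is equivalent to the usual norm of $H^2\times H^2$. The constants in this equivalence depend on $v_1,v_2$, but they will only affect $T_0$.

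Write $R:=(R_1,R_2)^\intercal$ and
\[
F(u):=\begin{pmatrix}\mu_1|u_1|^2u_1+\beta|u_2|^2u_1\\ \mu_2|u_2|^2u_2+\beta|u_1|^2u_2\end{pmatrix},
\qquad
G:=\beta\begin{pmatrix}|R_2|^2R_1\\|R_1|^2R_2\end{pmatrix}.
\]
By \eqref{eq:algebra}, the maps $F:X\to X$ and $G:\R\to X$ are continuous. By \eqref{eq:scalar}, the function $u=R+\eps$ solves \eqref{eq:nls} if and only if
\begin{equation}\label{eq:eps}
i\partial_t\eps+\Delta\eps+F(R+\eps)-F(R)+G=0.
\end{equation}
The last three terms are controlled by the next proposition, whose proof is given in Section \ref{sec:uniform}. The essential point is that $L$ does not depend on the velocities.

\begin{prop}[Uniform Estimates]\label{prop:uniform}
Let $L:=3K(\max\{\mu_1,\mu_2\}+|\beta|)(M+1)^2$. For all $t\in\R$ and all $\eps,\eta$ in the closed unit ball of $X$, we have
\begin{equation}\label{eq:lipschitz}
\norm{F(R(t)+\eps)-F(R(t)+\eta)}_X\leq L\norm{\eps-\eta}_X.
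\end{equation}
If $v_\star>0$, there is also $A>0$ such that for all $t\in\R$
\begin{equation}\label{eq:source}
\norm{G(t)}_X\leq Ae^{-\sigma v_\star t}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
Define
\begin{equation}\label{eq:threshold}
v_\sharp:=\frac L\sigma=\frac{2K(\max\{\mu_1,\mu_2\}+|\beta|)(M+1)^2}{\sqrt{\omega_\star}},
\end{equation}
and assume $v_\star>v_\sharp$, which means that $\lambda:=\sigma v_\star>L$. Put $D:=A/(\lambda-L)$ and choose $T$ such that $De^{-\lambda T}\leq1$. The set
\[
\mathcal B:=\big\{\eps\in\mathcal C([T,+\infty),X)\;:\;\norm{\eps(t)}_X\leq De^{-\lambda t}\text{ for all }t\geq T\big\}
\]
is complete for the distance $\delta(\eps,\eta):=\sup_{t\geq T}e^{\lambda t}\norm{\eps(t)-\eta(t)}_X$, and its elements take their values in the closed unit ball of $X$. For $\eps\in\mathcal B$, let
\[
(\Gamma\eps)(t):=-i\int_t^{+\infty}e^{i(t-s)\Delta}\big(F(R+\eps)-F(R)+G\big)(s)\,ds.
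\]
Since $e^{i(t-s)\Delta}$ is an isometry of $X$, Proposition \ref{prop:uniform} shows that the integral converges absolutely, that $\Gamma\eps$ is continuous, and that for $\eps,\eta\in\mathcal B$
\begin{align*}
\norm{(\Gamma\eps)(t)}_X&\leq\int_t^{+\infty}(LD+A)e^{-\lambda s}ds=De^{-\lambda t},\\
\norm{(\Gamma\eps-\Gamma\eta)(t)}_X&\leq\int_t^{+\infty}L\,\delta(\eps,\eta)e^{-\lambda s}ds=\frac L\lambda\,\delta(\eps,\eta)e^{-\lambda t}.
\end{align*}
Hence $\Gamma$ is a contraction of $\mathcal B$ and has a fixed point $\eps$.

The function $e^{-it\Delta}\eps(t)$ is then $\mathcal C^1$ with values in $X$, and its derivative is $ie^{-it\Delta}(F(R+\eps)-F(R)+G)$. Therefore $\eps$ is $\mathcal C^1$ with values in $L^2\times L^2$ and satisfies \eqref{eq:eps}, so that $u:=R+\eps$ is a solution of \eqref{eq:nls} with the stated regularity. By equivalence of norms, there is $C=C(v_1,v_2)$ such that for $t\geq T$
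\[
\norm{\eps(t)}_{H^1\times H^1}\leq\norm{\eps(t)}_{H^2\times H^2}\leq CDe^{-\frac32\sqrt{\omega_\star}v_\star t}.
\]
It remains to pick $T_0\geq T$ with $CDe^{-\frac12\sqrt{\omega_\star}v_\star T_0}\leq1$.
\end{proof}

\section{Uniform Estimates}\label{sec:uniform}

Both parts of Proposition \ref{prop:uniform} come from the following inequality.

\begin{lem}[Trilinear Estimate]\label{lem:trilinear}
For $j,k\in\{1,2\}$ and $f,g,h\in H^2$, we have
\[
\norm{f\bar gh}_{X_j}\leq K\norm{f}_{X_k}\norm{g}_{X_k}\norm{h}_{X_j}.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:algebra} to $e^{-\frac i2v_k\cdot x}f$, $e^{-\frac i2v_k\cdot x}g$ and $e^{-\frac i2v_j\cdot x}h$. The first two phases cancel in the product.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Fix $t$ and omit it from the notation. By \eqref{eq:soliton}, the function $e^{-\frac i2v_j\cdot x}R_j$ equals $\phi_j(\cdot-y_j)$ up to a constant factor of modulus $1$. As the $H^2$ norm is invariant under translations, \eqref{eq:MN} gives
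\begin{equation}\label{eq:size}
\norm{R_j}_{X_j}\leq M,\qquad\norm{e^{a\cdot(x-y_j)}R_j}_{X_j}\leq N\quad\text{for }|a|\leq\sigma.
\end{equation}

We begin with \eqref{eq:lipschitz}. The vectors $u:=R+\eps$ and $w:=R+\eta$ have norm at most $M+1$ in $X$. For $j,k\in\{1,2\}$,
\[
|u_k|^2u_j-|w_k|^2w_j=(u_k-w_k)\bar u_ku_j+w_k\overline{(u_k-w_k)}u_j+w_k\bar w_k(u_j-w_j).
\]
By Lemma \ref{lem:trilinear}, the $X_j$ norm of this difference is at most $3K(M+1)^2\norm{\eps-\eta}_X$. The $j$-th component of $F(u)-F(w)$ is the sum of two such differences, with coefficients $\mu_j$ and $\beta$. This proves \eqref{eq:lipschitz}.

We turn to \eqref{eq:source}. For $j\neq k$, take $a:=\sigma(v_k-v_j)/v_\star$ and write
\[
|R_k|^2R_j=e^{a\cdot(y_j-y_k)}\,\big(e^{-a\cdot(x-y_k)}R_k\big)\,\bar R_k\,\big(e^{a\cdot(x-y_j)}R_j\big).
\]
We have $|a|=\sigma$ and $a\cdot(y_j-y_k)\leq\sigma|x_1-x_2|-\sigma v_\star t$. Thus Lemma \ref{lem:trilinear} and \eqref{eq:size} yield
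\[
\norm[\big]{|R_k|^2R_j}_{X_j}\leq KMN^2e^{\sigma|x_1-x_2|}e^{-\sigma v_\star t},
\]
and \eqref{eq:source} follows.
\end{proof}

\end{document}
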